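\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\Hy}{\mathbb H^1}
\newcommand{\Mdol}{\mathcal M_{\mathrm{Dol}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title[Commuting endomorphisms and isomonodromic deformation]
{Commuting endomorphisms and holomorphic isomonodromic deformation of Higgs bundles}
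\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Sun and Zuo computed the derivative of the isomonodromic deformation of a
Higgs bundle, and deduced that in small rank this deformation is not
holomorphic over Teichm\"uller space. We give short proofs of both results. The
derivative is read off from one closed formula for the Higgs operator. The
non-existence theorems follow from the Weierstrass gap theorem and from a count
of sections that produces $g+2$ independent commuting matrices. The proof needs
no spectral correspondence, Harder--Narasimhan filtration or Clifford
inequality, and no separate treatment of ranks two and three. It also widens the
range in the non-unitary case from $n<\sqrt g+1$ to $n<2\sqrt{g+1}$, where $n$
is the rank and $g$ the genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Higgs bundles with constant monodromy}
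Let $X$ be a compact Riemann surface of genus $g\geq2$. By the work of Hitchin
\cite{Hit}, Donaldson \cite{Don}, Corlette \cite{Corl} and Simpson
\cite{Simp92}, semisimple local systems on $X$ correspond to polystable Higgs
bundles $(E,\db,\theta)$ of degree zero. The unitary local systems are those
with $\theta=0$. All Higgs bundles below have degree zero.

Place $X=X_0$ in a smooth family $\mathcal X/S$ over a germ $(S,0)$. If the local
system is held fixed while the curve moves, the Higgs bundles on the fibers form
a section
\[
\sigma:S\longrightarrow\Mdol(\mathcal X/S)
\]
of the relative Dolbeault moduli space \cite{Simp94}. This is the
\textbf{isomonodromic deformation} of $(E,\db,\theta)$. It is pulled back from
the Teichm\"uller space $\mathcal T_g$, so we lose nothing by taking $S$ smooth.

\subsection{The derivative of the isomonodromic section}
Let $\Hy$ be the first hypercohomology of
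$\ad\theta:\End E\to\End E\otimes K_X$. Contraction with the Higgs field defines
\[
\theta_*:H^1(X,T_X)\longrightarrow\Hy,\qquad[\eta]\longmapsto[\eta(\theta)].
\]
Write $\p+\db$ for the Chern connection of the harmonic metric and $*$ for the
adjoint. As in \cite{HSZ}, tangent vectors are taken only at smooth points of the
moduli space, that is, at stable Higgs bundles. The notation for tangent vectors
and for conjugation is recalled in Sections \ref{sec-hodge} and
\ref{sec-classes}.

\begin{thmx}[{\cite[Theorem A]{HSZ}}]\label{thmA}
Let $\sigma(0)=(E,\db,\theta)$ be stable, and let $[\eta]$ be the
Kodaira--Spencer class of $\p/\p t\in T_0S$. The equation
\begin{equation}\label{pde}
\db\p\gamma+[\theta,[\theta^*,\gamma]]=-2\,\p(\eta(\theta))
\end{equation}
has a solution $\gamma\in\A^0(\End E)$, unique up to adding a constant scalar.
Along $\p/\p t$,
\begin{itemize}
\item[(i)] the \textbf{holomorphic derivative} of $\sigma$ is
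$[(-\frac12\p\gamma,\,-\frac12[\theta^*,\gamma],\,\eta)]$;
\item[(ii)] the \textbf{anti-holomorphic derivative} of $\sigma$ is
$\overline{\theta_*[\eta]}$.
\end{itemize}
\end{thmx}

To\v si\'c \cite{Tos} had computed the first variation earlier. The resulting
criterion for holomorphicity is also obtained by Collier--Toulisse--Wentworth
\cite{CTW}, and in higher dimension by Hu--Sun--Yang--Zuo \cite{HSYZ}. Hitchin
\cite{Hit26} gives a hyperk\"ahler point of view. Like \cite{Tos} and
\cite{HSZ}, we linearize the harmonic metric. The calculation becomes short when
one starts from Simpson's expression \eqref{closed} for $\db+\theta$, since both
derivatives then appear in a single expansion. The same expansion gives the next
statement, which is not used elsewhere in the paper.

\begin{thmx}[{\cite[Theorem B]{HSZ}}]\label{thmB}
In Theorem \ref{thmA}, suppose that $\sigma(0)$ is graded and
$\theta_*[\eta]\neq0$. Then $\sigma(t)$ is non-nilpotent for all small $t\neq0$.
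\end{thmx}

\subsection{Failure of global holomorphicity in small rank}
Now let $S=\mathcal T_g$. A section that is holomorphic on all of $\mathcal T_g$
is called \textbf{globally holomorphic}. Biswas, Heller and Heller \cite{BHH}
raised the following problem.

\begin{quest}
Which Higgs bundles have a globally holomorphic isomonodromic deformation?
\end{quest}

They showed that for $\mathrm{SL}(2,\mathbb C)$ these are exactly the unitary
ones, and that there are non-unitary examples of large rank. Our main purpose is
a short proof of the following theorem.

\begin{thmx}\label{thmC}
Let $(E,\db,\theta)$ be a polystable Higgs bundle of rank $n$ in genus $g\geq2$.
Its isomonodromic deformation is not globally holomorphic if either
\begin{itemize}
\item[(i)] $\theta\neq0$ and $n<2\sqrt{g+1}$, or
\item[(ii)] $\theta$ is non-nilpotent and $n\leq g$.
\end{itemize}
\end{thmx}

It contains the numerical and the low-rank non-existence theorems of
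Hu--Sun--Zuo.

\begin{corx}[{\cite[Theorems G and E]{HSZ}}]\label{corD}
The isomonodromic deformation of a polystable Higgs bundle of rank $n$ is not
globally holomorphic in any of the following cases:
\begin{itemize}
\item[(a)] $\theta\neq0$ and $g>(n-1)^2$;
\item[(b)] $\theta$ is non-nilpotent and $g>(n-2)^2+1$;
\item[(c)] $\theta\neq0$, the spectral curve is reduced, and $g\geq n$;
\item[(d)] $\theta\neq0$ and $n\leq3$.
\end{itemize}
\end{corx}

\begin{proof}
In (a) we have $4(g+1)\geq4(n-1)^2+8>n^2$, and in (d) we have
$4(g+1)\geq12>n^2$. So (i) applies. In (b) we have $g\geq(n-2)^2+2\geq n$, so (ii)
applies. A nilpotent Higgs field has spectral curve $\lambda^n=0$, which is
reduced only if $n=1$, and then $\theta=0$. So (ii) also covers (c).
\end{proof}

The proof in \cite{HSZ} treats (a)--(c) with Harder--Narasimhan filtrations and
a Clifford-type estimate of Landesman--Litt \cite{LL}, together with normalized
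spectral curves for (c). It treats (d) by a separate case analysis, which leaves
out strictly polystable bundles of rank three in genus two. Here Propositions
\ref{gap} and \ref{commuting} replace all of these arguments.

The closest later work is the following. Pan and Yu \cite{PY} study the condition
$\theta_*=0$ in connection with the $p$-adic Simpson correspondence. They show
that it forces $\theta$ to be nilpotent if $n\leq g$ (their Theorem 3.7), and to
vanish if the Higgs bundle is semistable and $n\leq\sqrt g+1$ (their Theorem 3.9).
Thus the range in (ii) is theirs. We have compared only the statements, and we
claim no priority for the proof of Proposition \ref{gap}. Their second bound does
not reach rank three in genus two or three.

Hu, Shi and Zuo \cite{HShZ} observe, in proving their absolute lifting theorem,
that stability makes the first variations of the harmonic metric commute when
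$\sigma$ is holomorphic. Step 3 of Proposition \ref{commuting} is a sheaf version
of that observation. Step 2 is an elementary substitute for the estimates of
Landesman and Litt, who obtained the same threshold $2\sqrt{g+1}$ for variations
of Hodge structure on very general curves \cite{LLgeo}. What we add is the
combination of these two steps with Schur's bound on commuting matrices. We have
not found the range in (i) in the literature.

\section{Preliminaries}
We list the standard results that will be used. Brackets of $\End E$-valued forms
are graded commutators.

\subsection{Harmonic metrics}\label{sec-harm}
A Higgs bundle is polystable if and only if it has a \textbf{harmonic metric},
that is, a Hermitian metric $h$ for which
\[
D=D'+D'',\qquad D'=\p+\theta^*,\qquad D''=\db+\theta,
\]
is flat. It is stable if and only if $D$ is irreducible \cite[\S1]{Simp92}, and
then its only endomorphisms are the scalars. The metric induced on the trace-free
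endomorphisms $(\End_0E,\ad\theta)$ is harmonic, so this Higgs bundle is
polystable too. Hence \emph{its invariant subsheaves have degree at most zero,
and its invariant subbundles of degree zero are direct summands.}

For a fixed irreducible $D$, the harmonic metric is unique up to scale. By the
implicit function theorem it can be chosen to depend smoothly on the complex
structure of the surface; see \cite[\S4]{Tos} and \cite[Theorem 4.23]{CTW}.

\subsection{Harmonic forms and conjugation}\label{sec-hodge}
The operators $D'$ and $D''$ act on $\A^\bullet(\End E)$ with square zero. The
first cohomology of $D''$ is $\Hy$, and we write $\overline{\Hy}$ for that of
$D'$. A $1$-form is \textbf{harmonic} if both operators kill it. By the K\"ahler
identities \cite[\S2]{Simp92}, every class in $\Hy$ or $\overline{\Hy}$ has a
unique harmonic representative, and harmonic forms are orthogonal to the images
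of $D'$ and $D''$.

For $\alpha=\varphi+\psi$, with $\varphi$ of type $(1,0)$ and $\psi$ of type
$(0,1)$, put $c(\alpha)=\psi^*-\varphi^*$. Then $c(D''u)=D'(u^*)$ and
$D'c(\alpha)=-(D''\alpha)^*$. So $c$ induces an antilinear isomorphism
$\Hy\to\overline{\Hy}$. This is the \textbf{conjugation} of \cite[\S3.3]{HSZ},
denoted by a bar in Theorem \ref{thmA}.

\subsection{Commuting matrices}
We need one classical fact of linear algebra \cite{Schur}. A short inductive
proof is in \cite{Mir}.

\begin{theorem*}[Schur]
A vector space of pairwise commuting complex $n\times n$ matrices has dimension
at most $\lfloor n^2/4\rfloor+1$.
\end{theorem*}

\section{First variation of the isomonodromic section}

\subsection{Deformation classes}\label{sec-classes}
Restrict the family to a disc with coordinate $t$. Identify each $X_t$ smoothly
with $X$ so that its $(1,0)$-forms are spanned by $dz-\mu_t(dz)$, where
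$\mu_t=t\eta+O(t^2)\in\A^{0,1}(T_X)$ is holomorphic in $t$. Here $\mu_t$, $\eta$
and $\bar\eta$ act on $1$-forms by contraction. We write $\equiv$ for equality up
to $O(|t|^2)$. The projection $P_t$ onto the $(0,1)$-forms of $X_t$ kills
$dz-\mu_t(dz)$ and fixes its conjugate, so
\begin{equation}\label{proj}
P_t\equiv P_0+t\eta-\bar t\bar\eta .
\end{equation}

Put $\nabla=\p+\db$. A smooth family of Higgs structures on $E$ over the $X_t$,
starting at $(\db,\theta)$, can be written uniquely as
\[
\db_t=P_t(\nabla+\psi_t),\qquad\theta_t=(1-\mu_t)(\theta+\varphi_t),
\]
where $\varphi_t$ and $\psi_t$ have types $(1,0)$ and $(0,1)$ on $X$. Define
$\alpha,\beta\in\A^1(\End E)$ by $\varphi_t+\psi_t\equiv t\alpha+\bar t\beta$. By
\eqref{proj},
\begin{equation}\label{general}
\db_t+\theta_t\equiv D''+t\bigl(\eta\circ\p-\eta(\theta)+\alpha\bigr)
+\bar t\bigl(-\bar\eta\circ\db+\beta\bigr).
\end{equation}
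A curve has no $(2,0)$-forms, so the equation $\db_t\theta_t=0$ says that
$\nabla\theta_t+[\psi_t,\theta_t]=0$. Its coefficients of $t$ and $\bar t$ are
\begin{equation}\label{cocycle}
D''\alpha=\p(\eta(\theta)),\qquad D''\beta=0 .
\end{equation}

The stable locus of $\Mdol(\mathcal X/S)$ is the space of stable solutions
$(\varphi,\psi,\mu)$ modulo gauge, and its complex structure is the one induced
by these linear coordinates; see \cite{CTW} for the gauge-theoretic construction.
So, for the section $\sigma$ defined by the family, the $(1,0)$-part of
$\sigma_*(\p/\p t)$ is the class $[(\alpha^{1,0},\alpha^{0,1},\eta)]$. This is the
\textbf{holomorphic derivative}. The $(1,0)$-part of $\sigma_*(\p/\p\bar t)$ is
the vertical vector $[\beta]\in\Hy$. In the convention of \cite[\S3.3]{HSZ}, the
\textbf{anti-holomorphic derivative} is the class in $\overline{\Hy}$ of the
harmonic representative of $[\beta]$. It vanishes exactly when $\sigma$ satisfies
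the Cauchy--Riemann equation at $t=0$.

\subsection{Proof of Theorem \ref{thmA}}
Keep $D$ fixed, and let $h_t=h(k_t\,\cdot,\cdot)$ be its harmonic metric on $X_t$.
Since $k_t$ is self-adjoint, $k_t\equiv1+t\gamma+\bar t\gamma^*$ for some
$\gamma\in\A^0(\End E)$. The connection $\delta=\nabla-\theta-\theta^*$ is the
$h$-adjoint of $D$, in the sense that $d\,h(a,b)=h(Da,b)+h(a,\delta b)$. The
$h_t$-adjoint of $D$ is therefore $k_t^{-1}\circ\delta\circ k_t$.

Sorting by type gives $(P_0-\frac12)\delta=\frac12(D''-D')=D''-\frac12D$. The same
identity on $X_t$ is the closed formula (cf.\ \cite[\S1]{Simp92})
\begin{equation}\label{closed}
\db_t+\theta_t=\tfrac12D+(P_t-\tfrac12)\circ k_t^{-1}\circ\delta\circ k_t .
\end{equation}
By \eqref{proj}, its expansion is
\[
\db_t+\theta_t\equiv D''+(t\eta-\bar t\bar\eta)\circ\delta
+\tfrac12(D''-D')(t\gamma+\bar t\gamma^*).
\]
Passing to the isomorphic family $k_t^{1/2}(\db_t+\theta_t)k_t^{-1/2}$ removes the
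term $\frac12D''(t\gamma+\bar t\gamma^*)$. We have
$\eta\circ\delta=\eta\circ\p-\eta(\theta)$ and
$\bar\eta\circ\delta=\bar\eta\circ\db-\bar\eta(\theta^*)$. Comparison with
\eqref{general} now gives
\begin{equation}\label{answer}
\alpha=-\tfrac12D'\gamma,\qquad\beta=\bar\eta(\theta^*)-\tfrac12D'(\gamma^*).
\end{equation}

The first formula is (i), and it turns the first equation of \eqref{cocycle} into
\eqref{pde}. If $u$ is the difference of two solutions of \eqref{pde}, then $D'u$
is harmonic and $D'$-exact, hence zero. Thus $D''(u^*)=0$, and $u$ is a constant
scalar by stability.

For (ii), note that $D'\beta=[\theta^*,\bar\eta(\theta^*)]=0$, because locally
both entries are multiples of the same matrix. By \eqref{cocycle}, $\beta$ is then
harmonic. Its class in $\overline{\Hy}$ is that of
$\bar\eta(\theta^*)=c(\eta(\theta))$, which is $\overline{\theta_*[\eta]}$. \qed

\section{The graded case}

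\begin{proof}[Proof of Theorem \ref{thmB}]
By hypothesis $E=\bigoplus E^p$, with $\theta$ of degree $-1$. The summands are
orthogonal for $h$ \cite[\S4]{Simp92}. Hence the operator on the left of
\eqref{pde} preserves degrees, while the right side has degree $-1$. By
uniqueness, $\gamma$ has degree $-1$ up to a constant scalar. So $\theta^2$ and
$\theta\alpha^{1,0}$ have degree $-2$ and are traceless, and
\[
\tr\bigl((\theta+\varphi_t)^2\bigr)\equiv2\bar t\,\tr(\theta\beta^{1,0}).
\]
The form $\beta$ is harmonic, and it is nonzero by Theorem \ref{thmA}(ii). By
\eqref{answer},
\[
0<\|\beta\|^2=\langle\beta,\bar\eta(\theta^*)\rangle
=i\int_X\tr\bigl(\beta^{1,0}\wedge\eta(\theta)\bigr).
\]
Thus $\tr(\theta\beta^{1,0})$ is nonzero at some point of $X$. At that point
$\tr(\theta_t^2)\neq0$ for all small $t\neq0$.
\end{proof}

\section{Non-existence over Teichm\"uller space}
By definition, $\theta_*[\eta]=0$ means that $\eta(\theta)=D''u$ for some
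$u\in\A^0(\End E)$, that is,
\begin{equation}\label{primitive}
\db u=\eta(\theta),\qquad[\theta,u]=0 .
\end{equation}

\subsection{Non-nilpotent Higgs fields}
We test \eqref{primitive} on a classical Schiffer variation.

\begin{prop}\label{gap}
If $\theta_*=0$, then $\tr(\theta^k)=0$ for $1\leq k\leq g$. In particular,
$\theta$ is nilpotent if $\rk E\leq g$.
\end{prop}

\begin{proof}
Let $x\in X$ be a point that is not a Weierstrass point. Take a coordinate $z$
centered at $x$ and a cut-off function $\chi$ equal to $1$ near $x$, and put
$\xi=\chi z^{-1}\p_z$. The form $\eta=\db\xi$ on $X\setminus\{x\}$ vanishes near
$x$, so it extends smoothly to $X$. Let $u$ solve \eqref{primitive}. Then
$v=\theta(\xi)-u$ is holomorphic away from $x$, and near $x$ it equals
$z^{-1}\theta(\p_z)$ plus a holomorphic term.

The function $\tr(v^k)$ has no pole except one of order at most $k\leq g$ at $x$.
By the choice of $x$ it is constant. Its coefficient of $z^{-k}$ is
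$\tr(\theta(\p_z)^k)(x)$, which therefore vanishes. There are only finitely many
Weierstrass points, so $\tr(\theta^k)=0$.
\end{proof}

\subsection{Non-unitary Higgs bundles}

\begin{prop}\label{commuting}
Let $(E,\db,\theta)$ be stable of rank $n$. If $\theta\neq0$ and $\theta_*=0$,
then $n^2\geq4(g+1)$.
\end{prop}

\begin{proof}
Let $Z\subset\End_0E$ be the kernel of $\ad\theta$. It is a subbundle, closed
under commutators, and $H^0(Z)=0$ by stability. Every subsheaf of $Z$ is invariant
under $\ad\theta$, so it has degree at most zero by Section \ref{sec-harm}.
Proposition \ref{gap} gives $\tr\theta=0$, so $\theta$ maps $T_X$ into $Z$. Let
$L\subset Z$ be the line subbundle containing the image, and put
$d=-\deg L\geq0$.

\smallskip\noindent
\textbf{Step 1: $d\geq1$ and $h^0(Z/L)=g-1+d$.}
The trace-free part of a solution of \eqref{primitive} is again a solution. It
takes values in $Z$ outside a finite set, hence everywhere. So the composite
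$H^1(T_X)\to H^1(L)\to H^1(Z)$ is zero. The first arrow is onto because
$L/\theta(T_X)$ is torsion, so the second arrow is zero. As $H^0(Z)=0$, the long
exact sequence and Riemann--Roch give
\[
h^0(Z/L)=h^1(L)=g-1+d>0 .
\]
If $d$ were zero, $L$ would be a direct summand of $\End_0E$, hence of $Z$. Then
the nonzero group $H^1(L)$ would inject into $H^1(Z)$. Thus $d\geq1$.

\smallskip\noindent
\textbf{Step 2: the global sections of $Z/L$ generate a subsheaf $Q$ of rank
$s\geq g$.}
The sheaf $Q$ is a nonzero globally generated vector bundle. Its preimage
$W\subset Z$ has $\deg W\leq0$, so $\deg Q=\deg W+d\leq d$. On a curve, a general
section of a globally generated bundle of rank at least two vanishes nowhere.
Using this $s-1$ times, we get an exact sequence
\[
0\longrightarrow\mathcal O_X^{\,s-1}\longrightarrow Q\longrightarrow\det Q
\longrightarrow0 .
\]
Since $X$ is not rational and $d\geq1$, a line bundle of degree at most $d$ has at
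most $d$ independent sections. Therefore $g-1+d=h^0(Q)\leq s-1+d$.

\smallskip\noindent
\textbf{Step 3: the local sections of $W$ commute.}
The line bundle $L$ is generically spanned by $\theta$, so it is central in $Z$.
Given two global sections of $Z/L$, lift them locally to $Z$. The commutator of
the lifts does not depend on their choice. It is thus a global section of $Z$, and
so it is zero. Such lifts, together with $L$, generate $W$.

\smallskip
At a general point $x$, the fiber of $W$ is a space of commuting trace-free
endomorphisms of $E_x$, of dimension $s+1\geq g+1$. Adjoin the identity. Schur's
theorem gives $g+2\leq n^2/4+1$.
\end{proof}

\begin{rmk}
Case (a) of Corollary \ref{corD} needs neither Step 3 nor Schur's theorem. Step 2
gives $\rk Z\geq g+1$, and the centralizer of a nonzero element of
$\mathfrak{sl}_n$ has dimension at most $(n-1)^2$.
\end{rmk}

\subsection{From stable to polystable Higgs bundles}
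Theorem \ref{thmA} concerns stable points, so we have to pass to the summands. See
also \cite[Proposition A.3]{HShZ} for this reduction.

\begin{lem}\label{summands}
If the isomonodromic deformation $\sigma$ of a polystable Higgs bundle is globally
holomorphic, then so are the deformations $\sigma_1,\dots,\sigma_r$ of its stable
summands.
\end{lem}

\begin{proof}
The $\sigma_i$ form a smooth section $\tau$ of the fiber product
$\pi:N\to\mathcal T_g$ of the corresponding moduli spaces of stable Higgs bundles.
The direct sum map $\Sigma:N\to\Mdol(\mathcal X/\mathcal T_g)$ is holomorphic, and
it has finite fibers because stable summands are unique up to order. So
$Y=\{y\in N:\Sigma(y)=\sigma(\pi(y))\}$ is an analytic set of dimension at most
$3g-3$. It contains the image of $\tau$, a submanifold of real dimension $6g-6$.
The singular locus of $Y$ has smaller dimension. Hence, on a dense subset of
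$\mathcal T_g$, the image of $d\tau$ is the tangent space of $Y$ at a smooth
point. There $d\tau$ is inverse to $d\pi|_{TY}$, so it is complex linear. By
continuity $\tau$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $\sigma$ is globally holomorphic. The Kodaira--Spencer map of the
universal family is an isomorphism. So Lemma \ref{summands} and Theorem
\ref{thmA}(ii) give $(\theta_i)_*=0$ for every stable summand $(E_i,\theta_i)$. If
$n<2\sqrt{g+1}$, every $\theta_i$ vanishes by Proposition \ref{commuting}. If
$n\leq g$, every $\theta_i$ is nilpotent by Proposition \ref{gap}.
\end{proof}

\begin{rmk}
For completeness, here is the argument of \cite[Theorem D]{HSZ} for a generic
Higgs bundle, phrased in terms of \eqref{primitive}. Let $n\geq2$ and let the
spectral curve be smooth. The determinant has zero differential at matrices of
corank at least two, so all eigenspaces of $\theta$ are lines. Hence
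$1,\theta,\dots,\theta^{n-1}$ is a basis of the centralizer at every point. A
solution of \eqref{primitive} is then $u=\sum_j\theta^j(\xi_j)$ with
$\xi_j\in\A^0(T_X^{\otimes j})$, and comparing coefficients gives
$\eta=\db\xi_1$. So $\theta_*$ is injective, and $\sigma$ is holomorphic in no
direction at this point of $\mathcal T_g$.
\end{rmk}

\end{document}
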